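\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Qu}{\mathcal Q_U}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\title{Nematic elastomer plates in finite elasticity\\ and the loss of bending stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\Gamma$-limit, at the bending scale, of an ideal incompressible nematic elastomer sheet with finite spontaneous strain and a free director, for every ratio of the Frank length $\delta$ to the thickness $h$. For $\delta\gg h$ the limit is a Kirchhoff plate. For $\delta\sim h$ it is a plate whose director relaxes across the thickness. In the physical regime $\delta\ll h$ bending stiffness is lost altogether: the limit vanishes on every deformation of zero membrane energy. In fact each such deformation, however curved or folded, is reached at energy $h^{-o(1)}(\delta^2+h^4)$, and the exponent is optimal when $h^2\le\delta\le h$. We also show that every surface in the natural open range of distortion is covered exactly, without membrane strain, by a flat sheet with a smooth tilted director.
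\end{abstract}

\tableofcontents

\section{Introduction}

A Nematic Liquid Crystal Elastomer (NLCE) is a rubber whose network is elongated along the common direction of the mesogens attached to it. In an ideal material this direction, the director, is free to turn, so that a continuum of shapes has zero energy. The model of Bladon, Terentjev and Warner~\cite{BTW} describes this soft elasticity. DeSimone and Dolzmann~\cite{DD} computed its relaxation and identified the macroscopic strains that microstructure accommodates at no cost.

Most specimens are thin sheets. Their membrane theory was obtained in~\cite{CDD} for planar deformations and in~\cite{CPB} in general. The membrane energy vanishes on a large set of deformations, where it gives no information on the shape of the sheet. For an ordinary material the first resistance to a change of shape is then bending, at energy $h^2$ per unit volume~\cite{FJM}. It is natural to ask what takes the place of bending theory for a soft material.

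Cesana and Le\'on Baldelli~\cite{CLB} studied the interaction of dimension reduction and nematic microstructure in a supported bilayer, and continued the analysis in~\cite{CLB2}. They stress that the Frank length $\delta$ is much smaller than the thickness. Their kinematics is linearised, and they leave finite elasticity open. The nonlinear plate theories known to us limit the soft modes in some way. The director is prescribed in~\cite{AD}. It is free in~\cite{BGNPP}, but the spontaneous strain is of order $h$. Closest to our setting are the compactness theorem of Plucinsky, Lemm and Bhattacharya~\cite{PLB} and the plate theory of Bouck, Padilla-Garza and Plucinsky~\cite{BPP}. These allow finite spontaneous strain, but tie the director to a programmed pattern and take $\delta\sim h$; it is remarked in~\cite{BPP} that this scaling appears necessary for compactness. For plates with several rotation wells and a second-gradient penalty see~\cite{Tol}.

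In this paper we treat a free-standing ideal sheet in finite elasticity, with any Frank length. For $\delta\gtrsim h$ we adapt the methods of the works above. The main new result concerns $\delta\ll h$, where we prove that the sheet has no elastic bending stiffness: up to terms of order $h^{4-o(1)}$, a soft shape costs only Frank energy. This is not an effect of domain walls, which are too expensive when $\delta$ is close to $h$. Nor can one simply use smooth stress-free states of the bulk, which solve an overdetermined system and are very rigid~\cite{RA}. We construct smooth corrugations, of wavelength much larger than $h$, for which the strain vanishes on the mid-plane and its first derivative across the thickness is negligible.

The paper is organised as follows. Section~\ref{sec:model} sets up the three-dimensional problem, and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} contains the proofs, first for a stiff and then for a soft director. Section~\ref{sec:discussion} discusses their scope, and the Appendix collects four tools for the recovery sequences.

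\subsection{The energy functional}

Let $y$ be the deformation and let $Q=n\otimes n-\frac13I$ be the Frank tensor of the current director $n$. Up to the shear modulus, the energy has the form
\begin{equation}\label{eq:formal}
\frac12\int\underbrace{|V(Q)^{-1}\nabla y|^2-3}_{\text{entropic elasticity}}
+\underbrace{\delta^2\,|\nabla Q\,(\nabla y)^{-1}|^2}_{\text{Frank energy}}\;dx ,
\end{equation}
subject to incompressibility. Here $V(Q)$ is the spontaneous stretch. The gradient of $Q$ is measured in the deformed configuration.

\subsection{Notation and Preliminaries}

We write $x=(x',x_3)$. From now on $\nabla=(\partial_1,\partial_2)$, and $\nabla_h=(\nabla,h^{-1}\partial_3)$. The Euclidean and operator norms of a matrix are $|A|$ and $|A|_{\rm op}$, and $\T=\R/\mathbb Z$. Constants $C$ may vary between occurrences. Functions of $x'$ are identified with functions that are constant in $x_3$. We use three classical theorems.

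\begin{itemize}
\item[(A)] \emph{Geometric rigidity}~\cite{FJM}. On a bounded Lipschitz domain in $\R^3$, the $L^2$ distance of a gradient field $A$ from a suitable constant rotation is at most $C\|\dist(A,SO(3))\|_{L^2}$. The constant is invariant under dilation of the domain.
\item[(B)] \emph{Nash--Kuiper}~\cite[Chapter 21]{EM}. Let $g$ be a smooth metric on a compact planar domain. A smooth map $y$ into $\R^3$ with $\nabla y^T\nabla y<g$ is a uniform limit of $C^1$ immersions inducing $g$. These can be chosen to be embeddings if $y$ is one.
\item[(C)] \emph{Monge--Amp\`ere}~\cite{CNS}. If $f>0$ is smooth on a closed disc, there is a smooth convex $\varphi$, zero on the boundary, with $\det\nabla^2\varphi=f$. By Alexandrov's estimate, $\|\varphi\|_\infty^2\le C\int f$.
\end{itemize}

\section{Modelling the problem}\label{sec:model}

\subsection{The original configuration}

Let $\omega\subset\R^2$ be a bounded domain, either smooth or convex. In the isotropic state the sheet occupies $\omega\times(-h/2,h/2)$. The order tensor ranges in
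\[
\Qu=\{n\otimes n-\tfrac13I:\ |n|=1\}.
\]
We denote by $T_Q$ the tangent space of $\Qu$ at $Q$. We fix a smooth map $\Pi$, with bounded derivatives, which near $\Qu$ is the nearest-point projection.

The spontaneous stretches are $\lambda^{2/3}$ along $n$ and $\lambda^{-1/3}$ across $n$, where $\lambda>1$ is fixed. We dilate the deformed configuration by $\lambda^{1/3}$ and absorb a constant in $\delta$. Then
\[
V=V(Q)=I+(\lambda-1)n\otimes n,\qquad V^{-2}=I-\kappa\,n\otimes n,\qquad\kappa=1-\lambda^{-2},
\]
and incompressibility reads $\det F=\lambda$. The elastic energy density is the trace of the strain
\[
\Sigma(F,Q)=\tfrac12(F^TV^{-2}F-I).
\]
Suppose that $\det F=\lambda$. The singular values of $V^{-1}F$ then have product $1$, hence sum at least $3$, and $\tr\log(I+2\Sigma)=0$. Therefore
\begin{equation}\label{eq:W}
\tr\Sigma\ge\tfrac12\dist^2(V^{-1}F,SO(3)),\qquad
\tr\Sigma=|\Sigma|^2+O(|\Sigma|^3)\quad\text{as }\Sigma\to0 .
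\end{equation}

The stress-free gradients form the manifold $\K=\{V(Q)R:Q\in\Qu,\ R\in SO(3)\}$. It consists of the matrices with singular values $1,1,\lambda$ and positive determinant. Each $F\in\K$ determines $Q=Q(F)$ by $FF^T=V^2$. It also determines a reference director $\pm n_0$ by $F^TF=I+(\lambda^2-1)n_0\otimes n_0$, and $Fn_0$ is parallel to $n$. At $(F,Q(F))$ the linearised strain is
\begin{equation}\label{eq:lin}
D\Sigma[G,Z]=\sym(F^{-1}G)-\tfrac\kappa2F^TZF,\qquad
\tr D\Sigma[G,Z]=\tr(F^{-1}G)\qquad(Z\in T_Q).
\end{equation}

\subsection{The rescaled configuration}

Let $\Omega=\omega\times(-\frac12,\frac12)$ and $\delta_h>0$. The energy per unit thickness is
\[
I_h(y,Q)=\int_\Omega\Big\{\tr\Sigma(\nabla_hy,Q)+\frac{\delta_h^2}{2}\,|\nabla_hQ\,(\nabla_hy)^{-1}|^2\Big\}dx
\]
if $y\in H^1(\Omega,\R^3)$, $\det\nabla_hy=\lambda$ a.e.\ and $Q\in W^{1,1}(\Omega,\Qu)$. It is $+\infty$ otherwise. Following~\cite{CLB}, we minimise out the order tensor:
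\[
E_h(y)=\inf_QI_h(y,Q).
\]
All $\Gamma$-limits are taken in $L^2(\Omega,\R^3)$ as $h\to0$.

\section{The bending regime}\label{sec:results}

The membrane energy of~\cite{CPB} vanishes on the set of \emph{soft} deformations
\[
\Y=\{y\in W^{1,\infty}(\omega,\R^3):\ |\nabla y|_{\rm op}\le\lambda,\ \ |\partial_1y\times\partial_2y|\le\lambda\ \text{ a.e.}\}.
\]
Let $\E_0=0$ on $\Y$ and $\E_0=+\infty$ elsewhere.

A \emph{state} with mid-surface $y$ is a field $F=(\nabla y\,|\,b)\in H^1(\omega,\K)$. Its order tensor is $Q=Q(F)$, and its bending strain is the $2\times2$ matrix
\[
B=\sym(\nabla y^TV^{-2}\nabla b).
\]
Put $W_2(A)=|A|^2+(\tr A)^2$. For $\gamma\in(0,\infty]$, with the convention $\infty\cdot0=0$, define
\begin{equation}\label{eq:cell}
\overline W_\gamma[F]=\min_{Z\in H^1((-\frac12,\frac12),\,T_Q)}\int_{-1/2}^{1/2}
\Big\{W_2\big(tB-\tfrac\kappa2\nabla y^TZ(t)\nabla y\big)+\frac{\gamma^2}2\big|(\nabla Q\,|\,Z'(t))F^{-1}\big|^2\Big\}dt .
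\end{equation}
Let $\E_\gamma(y)$ be the infimum of $\int_\omega\overline W_\gamma[F]\,dx'$ over the states with mid-surface $y$, and $+\infty$ if there are none.

For finite $\gamma$, the density $\overline W_\gamma$ is a quadratic form in $\nabla F$, and $Z$ describes the turning of the director across the thickness. For $\gamma=\infty$ the tensor $Q$ must be constant. Then $V^{-1}y$ is an isometric immersion and $\overline W_\infty=\frac1{12}W_2(B)$ is its Kirchhoff energy.

\subsection{Statement of the Problem and Main Results}

\begin{result}[the bending scale]\label{res:1}
Let $\delta_h/h\to\gamma\in[0,\infty]$. Then $h^{-2}E_h$ $\Gamma$-converges to $\E_\gamma$. Sequences of bounded energy are precompact in $L^2$ up to translations.
\end{result}

Thus $\delta\gtrsim h$ is exactly the condition for a bending theory to exist. Below this threshold the degeneracy extends far beyond the scale $h^2$.

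\begin{result}[the cost of a soft shape]\label{res:2}
Let $\delta_h\to0$ and $y\in\Y$.
\begin{enumerate}
\item[i)] There are smooth deformations $y_h\to y$, converging uniformly, such that
\[
E_h(y_h)\le h^{-o(1)}(\delta_h^2+h^4).
\]
If $y$ is a smooth embedding of $\overline\omega$, they can be chosen injective.
\item[ii)] If $\delta_h\le Ch$ and $y$ is not the mid-surface of a constant state, then $\liminf\delta_h^{-2}E_h(y_h)>0$ for every sequence $y_h\to y$ in $L^2$.
\item[iii)] Let $\delta_h=h^p$ with $p>0$, and let $0<q<4$. Then $h^{-q}E_h$ $\Gamma$-converges to $\E_0$ if and only if $q<2p$.
\end{enumerate}
\end{result}

For example, let $1\le p\le2$ and take a ball whose diameter is less than that of $\omega$. By i) and ii), the least energy needed to pack the sheet injectively into this ball is $h^{2p+o(1)}$. For ordinary sheets, Conti and Maggi~\cite{CM} obtained a degenerate limit of the type $\E_0$ for $q<5/3$, and~\cite{FJM} excludes it for $q\ge2$.

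We call $F\in\K$ \emph{tilted} if $n_0$ is neither parallel nor orthogonal to $e_3$. A smooth map $y_0$, defined near $\overline\omega$, is a \emph{strict subsolution} if its metric $g=\nabla y_0^T\nabla y_0$ satisfies
\[
g>I,\qquad\det g<\lambda^2 .
\]
These are the strict forms of two inequalities satisfied by the mid-surface of every state.

\begin{result}[exact shapes]\label{res:3}
Let $y_0$ be a strict subsolution. There are smooth embeddings $\Phi_N$ of a fixed neighbourhood of $\overline\omega$ into $\R^2$, converging uniformly to the identity, such that $y_0\circ\Phi_N$ is the mid-surface of a smooth tilted state.
\end{result}

The flat sheet $\Phi_N^{-1}(\omega)$ therefore covers $y_0(\omega)$ exactly, with no restriction on the Gaussian curvature. This solves globally, in the above range and for tilted directors, the metric design problem of~\cite{ASK}. For tangent directors, local solutions and bounds on their extent are given in~\cite{GAE}. For tilted directors, graphs of bounded slope are treated in~\cite{PLB}.

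Let us describe the mechanism behind Result~\ref{res:2}. For a tilted field $F$ with third column $b$, let $\tau$ be a unit vector orthogonal to $e_3$ and $n_0$, and set
\begin{equation}\label{eq:r}
r[F]=F\tau\cdot\partial_\tau b .
\end{equation}
For a state, $r[F]=\tau\cdot B\tau$, because $F\tau\perp n$. Turning the director across the thickness cancels the other two components of $B$. So the three components of $y$ are subject to only two scalar equations: one singular value of $\nabla y$ equals $1$, and $r=0$. We show that this system, of mixed first and second order, is flexible. Here $r$ will be made smaller than any power of the wavelength.

\section{Proof of the Theorems}\label{sec:proofs}

\subsection{Sequences of small energy: compactness}

Given $(y_h,Q_h)$, write
\[
F_h=\nabla_hy_h,\qquad d_h=\dist(V(Q_h)^{-1}F_h,SO(3)),\qquad f_h=|\nabla_hQ_h\,F_h^{-1}|.
\]
We have $|F_h|_{\rm op}\le\lambda(1+d_h)$. Together with~\eqref{eq:W}, this gives
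\begin{equation}\label{eq:apriori}
|\nabla_hQ_h|\le\lambda f_h(1+d_h),\qquad
\Lambda_h:=\|f_h\|_{L^2}^2+h^{-2}\|d_h\|_{L^2}^2\le2(\delta_h^{-2}+h^{-2})\,I_h(y_h,Q_h).
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $I_h(y_h,Q_h)\to0$, and let the means of $y_h$ be bounded. Along a subsequence the following hold.
\begin{enumerate}
\item[i)] $y_h\rightharpoonup y$ in $H^1(\Omega)$, with $y\in\Y$.
\item[ii)] If $f_h\to0$ in $L^2$, then $|V(Q)^{-1}\nabla y|_{\rm op}\le1$ for some constant $Q\in\Qu$.
\item[iii)] If $\Lambda_h$ is bounded, then $(F_h,Q_h)\to(F,Q(F))$ in $L^2$, where $F$ is a state with mid-surface $y$ and $\|\nabla F\|_{L^2}^2\le C\liminf\Lambda_h$. Moreover, there are $\bar F_h:\omega\to\K$ and $\bar Q_h=Q(\bar F_h)$ such that, for $\omega'\Subset\omega$ and small $h$,
\begin{equation}\label{eq:rigid}
\int_{\omega'\times(-\frac12,\frac12)}|F_h-\bar F_h|^2+|Q_h-\bar Q_h|^2\,dx\le Ch^2\Lambda_h .
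\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_h\to0$ in $L^2$. Hence $y_h$ is bounded in $H^1$, and its weak limit satisfies $\partial_3y=0$ and $|\nabla y|_{\rm op}\le\lambda$. The minors $\partial_1y_h\times\partial_2y_h$ converge to $\partial_1y\times\partial_2y$ in distributions and are bounded by $\lambda(1+d_h)^2$. This proves i).

In case ii), $\nabla_hQ_h\to0$ in $L^1$ by~\eqref{eq:apriori}, so $Q_h$ tends to a constant $Q$. Then $\dist(V(Q)^{-1}F_h,SO(3))\to0$ in $L^2$, and the claim follows by convexity of the norm.

For iii), work in the original variables on a box $\mathcal C$ of height $h$ whose base is a square of side $h$ or $3h$. The operator $\mathcal If(x)=\int_{\mathcal C}f(z)|x-z|^{-2}dz$ has norm at most $Ch$ on $L^1(\mathcal C)$ and on $L^2(\mathcal C)$. The deviation of $Q_h$ from its mean is at most $C\min\{1,\mathcal If_h+\mathcal I(f_hd_h)\}$. Its square is thus at most $C(\mathcal If_h)^2+C\mathcal I(f_hd_h)$. Let $Q_{\mathcal C}$ be a point of $\Qu$ nearest to the mean. Then
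\[
\int_{\mathcal C}|Q_h-Q_{\mathcal C}|^2\le C\int_{\mathcal C}(h^2f_h^2+hf_hd_h)\le C\int_{\mathcal C}(h^2f_h^2+d_h^2).
\]
The gradient field $V(Q_{\mathcal C})^{-1}F_h$ is within $C(d_h+|Q_h-Q_{\mathcal C}|)$ of $SO(3)$. By (A), the same bound holds for $\int_{\mathcal C}|F_h-V(Q_{\mathcal C})R_{\mathcal C}|^2$, with some rotation $R_{\mathcal C}$.

Set $\bar F_h=V(Q_{\mathcal C})R_{\mathcal C}$ on the squares of the grid of side $h$ contained in $\omega$, and extend it by a constant in $\K$. Summation gives~\eqref{eq:rigid}. Comparing adjacent squares through the larger boxes gives
\[
\int_{\omega'}|\bar F_h(x'+\zeta)-\bar F_h(x')|^2dx'\le C(|\zeta|+h)^2\Lambda_h
\]
for small $\zeta$ and $h$, with $C$ independent of $\omega'$. By the Fr\'echet--Kolmogorov theorem, $\bar F_h$ converges in $L^2$ to some $F\in H^1(\omega,\K)$ with the stated bound. The convergence of $F_h$ holds up to the boundary because $|F_h|^2$ is equi-integrable.
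\end{proof}

\subsection{The stiff director}

Recovery sequences must be incompressible. We use the correction of Conti and Dolzmann~\cite{CD}. Let $\tilde y$ be smooth on $\overline\omega\times[-1,1]$, and suppose that $j=\lambda^{-1}\det\nabla_h\tilde y$ satisfies $|j-1|<\frac12$. Define $\xi(x)$ by $\int_0^{\xi}j(x',s)\,ds=x_3$, and put $y(x)=\tilde y(x',\xi(x))$. Then
\begin{equation}\label{eq:vol}
\nabla_hy=\nabla_h\tilde y(x',\xi)\,\Big[I+e_3\otimes\big(h\nabla\xi,\ j(x',\xi)^{-1}-1\big)\Big],\qquad
|\nabla\xi|\le2\sup_s|\nabla j(x',s)| ,
\end{equation}
and $\det\nabla_hy=\lambda$.

\begin{theorem}\label{thm:stiff}
If $\delta_h/h\to\gamma\in(0,\infty]$, then $h^{-2}E_h$ $\Gamma$-converges to $\E_\gamma$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $y_h\to y$ and $I_h(y_h,Q_h)\le Ch^2$. Lemma~\ref{lem:compact}~iii) applies. Along a subsequence,
\[
G_h=\frac{F_h-\bar F_h}h\rightharpoonup G,\qquad Z_h=\frac{Q_h-\bar Q_h}h\rightharpoonup Z
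\]
in $L^2(\omega'\times(-\frac12,\frac12))$ for every $\omega'\Subset\omega$. The component of $Z_h$ normal to $T_{\bar Q_h}$ is $O(h|Z_h|^2)$, so $Z\in T_Q$. For $i=1,2$ we have $\partial_3(G_he_i)=\partial_i(F_he_3)$. Hence $Ge_i-x_3\partial_ib$ does not depend on $x_3$.

By~\eqref{eq:apriori}, $\nabla_hQ_h=(\nabla Q_h\,|\,\partial_3Z_h)$ is dominated by the sum of a bounded sequence in $L^2$ and a null sequence in $L^1$. It therefore converges weakly in $L^1$ to $(\nabla Q\,|\,\partial_3Z)$, and this limit is in $L^2$.

Let $\chi_h$ be the indicator function of $\{|G_h|+|Z_h|\le h^{-1/4}\}$, so that $\chi_h\to1$ in measure. Expanding $\Sigma$ at $(\bar F_h,\bar Q_h)$, we find, weakly in $L^2$ over each $\omega'$,
\[
\chi_hh^{-1}\Sigma(F_h,Q_h)\rightharpoonup e:=D\Sigma[G,Z],\qquad
\chi_h\nabla_hQ_h\,F_h^{-1}\rightharpoonup(\nabla Q\,|\,\partial_3Z)F^{-1}.
\]
By~\eqref{eq:W}, $\tr e=0$ and
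\[
\liminf h^{-2}I_h(y_h,Q_h)\ge\int_\Omega|e|^2+\frac{\gamma^2}2|(\nabla Q\,|\,\partial_3Z)F^{-1}|^2\,dx .
\]
The upper $2\times2$ block of $e$ is $e'=x_3B+B_0(x')-\frac\kappa2\nabla y^TZ\nabla y$ for some $B_0$, and $|e|^2\ge W_2(e')$. By convexity, replacing $e'$ and $Z$ by their odd parts in $x_3$ does not increase the resulting integral. This removes $B_0$ and gives the bound $\E_\gamma(y)$.

\emph{Upper bound.} Let $F=(\nabla y\,|\,b)$ be a state of finite energy. Extend $y$ in $H^2(\R^2)$, and $b,Q$ in $H^1(\R^2)$. For $\gamma=\infty$, keep $Q$ constant near $\overline\omega$. A superscript $h$ denotes mollification at scale $h$ with an even kernel. For $f\in H^1(\R^2)$ we have $\nabla f^h\to\nabla f$ in $L^2$ and
\[
h^{-1}\|f^h-f\|_{L^2}+h\|\nabla^2f^h\|_{L^2}+h\|\nabla f^h\|_\infty+h^2\|\nabla^2f^h\|_\infty\to0 .
\]
Indeed, this quantity is bounded by $C\|\nabla f\|_{L^2}$ and tends to zero for $f\in C_c^\infty$. By Poincar\'e's inequality, the mean of $|f-f^h(x')|^2$ over $B_h(x')$ also tends to zero uniformly. A fixed fraction of this disc lies in $\omega$ when $x'\in\omega$. Hence the distance of $(F^h,Q^h)$ from $\{(A,Q(A)):A\in\K\}$ tends to zero uniformly on $\omega$.

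Take a smooth vector field $d$ and a smooth matrix field $\tilde Z$, with $\tilde Z=0$ if $\gamma=\infty$. Set
\[
\tilde y_h=y^h+hx_3b^h+h^2d,\qquad Q_h=\Pi(Q^h+h\tilde Z),\qquad
G=(x_3\nabla b\,|\,\partial_3d),\qquad Z=D\Pi(Q)\tilde Z .
\]
Then $j\to1$ uniformly. In $L^2(\omega,C^0[-1,1])$ we have
\[
h^{-1}(j-1)\to\tr(F^{-1}G),\qquad\nabla j\to\lambda^{-1}\cof F:\nabla F=0 .
\]
Let $y_h$ be the correction~\eqref{eq:vol} of $\tilde y_h$, and let $e=D\Sigma[G,Z]$. Then $\Sigma(\nabla_hy_h,Q_h)\to0$ uniformly and, strongly in $L^2$,
\[
h^{-1}\Sigma(\nabla_hy_h,Q_h)\to e-(\tr e)\,e_3\otimes e_3,\qquad
\nabla_hQ_h\,(\nabla_hy_h)^{-1}\to(\nabla Q\,|\,\partial_3Z)F^{-1}.
\]
By~\eqref{eq:W} we can pass to the limit in $h^{-2}I_h$.

Problem~\eqref{eq:cell} has a unique odd minimiser. It is continuous in $F$ and linear in $\nabla F$, so it belongs to $L^2(\omega,H^1)$. Let $\tilde Z$ approach it in that space. Let $\partial_3d$ approach in $L^2$ a field for which $e_{13}=e_{23}=0$; such a field exists by~\eqref{eq:lin}. The limiting energy tends to $\int_\omega\overline W_\gamma[F]$, and a diagonal argument concludes the proof.
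\end{proof}

\subsection{The soft director}

The central step is the following approximation theorem. In this subsection and in the Appendix, $x$ denotes a point of $\R^2$. Smooth objects are defined on a neighbourhood of $\overline\omega$, which we shrink finitely many times, independently of the frequencies.

\begin{theorem}\label{thm:soft}
Let $y\in\Y$, $\eta>0$ and $k\in\mathbb N$. For all large $N$ there are smooth states $F_N=(\nabla y_N\,|\,b_N)$, with values in a fixed compact set of tilted matrices, such that
\[
\|y_N-y\|_{L^\infty(\omega)}\le\eta,\qquad|\nabla^jF_N|\le CN^j\quad(j\le3),\qquad|r[F_N]|\le CN^{-k}.
\]
The constant $C$ does not depend on $N$. If $y$ is a smooth embedding of $\overline\omega$, the maps $y_N$ can be chosen bi-Lipschitz on $\overline\omega$, uniformly in $N$.
\end{theorem}

\paragraph{The equation $r=0$ as a control system.}
Let $w=(v,u)$, where $v,u\in\R^3$ satisfy $1<|v|<\lambda$, $|u|=1$ and $u\cdot v=0$. Put
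\[
a=|v|,\quad\hat v=\frac va,\quad Jz=z\times\hat v,\quad\beta=\frac\lambda a,\quad
\alpha=\sqrt{(a^2-1)(\beta^2-1)},\quad\mu=\frac{\alpha a}{a^2-1}.
\]
For an angle $\psi$, let $U=e^{\psi J/\beta}u$ and define $F(w,\psi)=(P\,|\,v\,|\,b)$ by
\begin{equation}\label{eq:chart}
P=\cos\psi\,(\beta U+\alpha\hat v)-\sin\psi\,JU,\qquad
b=\sin\psi\,(\beta U+\alpha\hat v)+\cos\psi\,JU .
\end{equation}
This matrix maps the positive orthonormal basis $(\cos\psi,0,\sin\psi)$, $e_2$, $(-\sin\psi,0,\cos\psi)$ to $\beta U+\alpha\hat v$, $a\hat v$, $JU$. It follows that
\[
\det F=\lambda,\qquad F^TF=I+(a^2-1)\,\tilde n\otimes\tilde n,\qquad\tilde n=(\mu\cos\psi,\,1,\,\mu\sin\psi).
\]
So $F\in\K$, and $F$ is tilted for $0<\psi<\pi$. The direction $\tau$ is that of $e_1+\sigma e_2$, where $\sigma=-\mu\cos\psi$. The image of this vector is
\[
T=P+\sigma v=\cos\psi\,\Big(\beta U-\frac\mu a\hat v\Big)-\sin\psi\,JU .
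\]

We compute the one-form $T\cdot db$. Let $\vartheta=Ju\cdot du$ measure the rotation of $u$ about $v$. There are four kinds of variation.
\begin{itemize}
\item Changing $\psi$ gives $P_\psi=-\sin\psi\,A$ and $b_\psi=\cos\psi\,A$, with $A=(\beta-\beta^{-1})U+\alpha\hat v$. Since $\alpha\mu/a=\beta^2-1$, we have $T\cdot b_\psi=0$.
\item Rotating $u$ about $v$ gives $T\cdot db=(T\cdot Jb)\,\vartheta=-\beta\vartheta$.
\item A variation with $dv\perp v$ and $\vartheta=0$ rotates the frame $(\hat v,u,Ju)$ rigidly. Thus
\begin{equation}\label{eq:rot}
dz=a^{-1}\big((z\cdot\hat v)\,dv-(z\cdot dv)\,\hat v\big)\qquad\text{for }z=P,\ b .
\end{equation}
\item Changing $a$ gives $\partial_ab=\sin\psi\,(\beta'U+\alpha'\hat v)+\lambda^{-1}\psi\,Jb$, where primes denote derivatives in $a$.
\end{itemize}
Altogether $T\cdot db=-\beta(\vartheta-\ell\cdot dv)$, where
\begin{equation}\label{eq:ell}
\ell=-\frac\psi\lambda\,\hat v+\frac{(b\cdot\hat v)T-(T\cdot\hat v)b}{\lambda}
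+\Big(\beta'-\frac{\mu\alpha'}\lambda\Big)\sin\psi\cos\psi\;\hat v .
\end{equation}
There is no term in $d\psi$. This is why $\psi$ can oscillate rapidly without producing a large bending strain.

Define a function $M(w,\psi)$, and a one-form $S(w,\psi)$ acting on variations of $w$, by
\[
M=\int_{\pi/2}^\psi\ell\cdot P_\psi\,d\psi,\qquad
S=\ell\cdot d_wP+\sigma(\ell\cdot dv-\vartheta)-d_wM .
\]
For fields $y,u,\psi$ and $w=(\partial_2y,u)$, consider the residuals
\begin{equation}\label{eq:system}
R_1=\partial_1y-P(w,\psi),\qquad
R_2=\vartheta[\partial_1w]-\partial_2\big(M(w,\psi)\big)-S(w,\psi)[\partial_2w].
\end{equation}
Since $\partial_1v=\partial_2(P+R_1)$, the definitions give
\begin{equation}\label{eq:rR}
(1+\sigma^2)\,r[F(w,\psi)]=T\cdot(\partial_1b+\sigma\partial_2b)=-\beta\,(R_2-\ell\cdot\partial_2R_1).
\end{equation}
We regard $R_1=R_2=0$ as a system for $(y,u)$, controlled by $\psi$. Oscillations of $\psi$ replace $P$, $M$ and $S$ by averages. The next lemma shows that five of these averages can be varied independently.

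\begin{lemma}[Non-degeneracy]\label{lem:indep}
Fix $w$, and let $X$ be the variation with $dv=u$ and $\vartheta=0$. The six functions
\[
1,\quad P\cdot\hat v,\quad P\cdot u,\quad P\cdot Ju,\quad M,\quad S[X]
\]
of $\psi$ are linearly independent on every interval.
\end{lemma}

\begin{proof}
The functions are analytic, so a linear relation on an interval holds on $\R$. Let $\nu_\pm=1\pm\beta^{-1}$. These two numbers are positive, distinct and not integers. We have $P\cdot\hat v=\alpha\cos\psi$ and
\[
P\cdot u=\tfrac{\beta+1}2\cos\nu_-\psi+\tfrac{\beta-1}2\cos\nu_+\psi,\qquad
P\cdot Ju=-\tfrac{\beta+1}2\sin\nu_-\psi+\tfrac{\beta-1}2\sin\nu_+\psi .
\]
So the first four functions are bounded and independent.

In the frame $(U,JU,\hat v)$, the components of $P_\psi$ and of $\ell+\psi\hat v/\lambda$ are $2\pi$-periodic. Hence $M_\psi-\alpha\lambda^{-1}\psi\sin\psi$ is periodic. Moreover $M$ depends only on $(a,\psi)$, so $d_wM[X]=0$. By~\eqref{eq:rot} and~\eqref{eq:ell}, as $\psi\to\infty$,
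\[
M=\psi\Big(c-\frac\alpha\lambda\cos\psi\Big)+O(1),\qquad S[X]=\frac\psi{\lambda a}\,P\cdot u+O(1),
\]
with a constant $c$. The two coefficients of $\psi$ are non-zero trigonometric sums with disjoint frequencies. No non-trivial combination of $M$ and $S[X]$ is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
By Lemma~\ref{lem:density} we may replace $y$ by a strict subsolution $y_0$, which is an embedding if $y$ is. We use three frequencies, $L\ll L'\ll N$. Each is fixed before the next is chosen.

\paragraph{Step 1. Approaching the tilted states.}
Let $v=\partial_2y_0$, so that $1<a<\lambda$. Write $\partial_1y_0=p_1\hat v+p_2\hat v^\perp$, where $\hat v^\perp$ is a unit vector orthogonal to $v$ and $p_2>0$. The inequalities $\det(g-I)>0$ and $\det g<\lambda^2$ read
\[
\sqrt{1+p_1^2/(a^2-1)}<p_2<\beta .
\]
They say that, within the tangent plane, $\partial_1y_0$ is interior to the convex hull of the hyperbolic arc
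\begin{equation}\label{eq:arc}
P_0(x,\psi)=\alpha\cos\psi\;\hat v+\sqrt{1+(\beta^2-1)\cos^2\psi}\;\hat v^\perp,\qquad0<\psi<\pi .
\end{equation}
By compactness this remains true for the closed curve $P_0(x,\psi_*(s))$, $s\in\T$, where $\psi_*(s)=\frac\pi2+\theta_0\cos2\pi s$ and $\theta_0<\frac\pi2$ is close to $\frac\pi2$.

The vectors $P$ and $P_0$ differ by a rotation about $v$. Hence there is a unique smooth $u(x,s)$ with
\[
P\big(v,u(x,s),\psi_*(s)\big)=e^{\theta_1\sin(2\pi s)J}P_0(x,\psi_*(s)).
\]
For small $\theta_1>0$ this curve is close to the planar one, is symmetric about the tangent plane, and is not contained in it. So $\partial_1y_0$ is interior to its convex hull in $\R^3$. For small $\theta_2\in(0,\frac\pi2-\theta_0)$ the same holds for the curve
\[
\bar P(x,s)=\int_\T P\big(v,u(x,s),\psi_*(s)+\theta_2\cos2\pi s'\big)\,ds' .
\]
By Lemma~\ref{lem:indep}, each point $\bar P(x,s)$ is in turn interior to the convex hull of the short curve that it averages.

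Lemma~\ref{lem:moments} gives a reparametrisation $s(x,t)$ with $\int_\T\bar P(x,s(x,t))\,dt=\partial_1y_0$. Define
\[
y_1=y_0+\frac1L\int_0^{Lx_1}\big(\bar P(x,s(x,t))-\partial_1y_0(x)\big)\,dt,\qquad s_L(x)=s(x,Lx_1).
\]
Then $y_1=y_0+O(1/L)$ and $\nabla y_1=(\bar P(x,s_L)\,|\,v)+O(1/L)$. Let $v_1=\partial_2y_1$, let $u_1$ be the normalised projection of $u(x,s_L)$ on the plane orthogonal to $v_1$, and set
\[
w_1=(v_1,u_1),\qquad\Psi(x,s)=\psi_*(s_L(x))+\theta_2\cos2\pi s .
\]
For large $L$, the vector $\partial_1y_1$ is interior to the convex hull of $s\mapsto P(w_1,\Psi(x,s))$. By Lemma~\ref{lem:moments} there is a smooth probability density $\varrho(x,s)>0$ with $\partial_1y_1=\langle P\rangle$. Here and below, brackets denote the average in $s$, at $\psi=\Psi(x,s)$, with respect to the density under consideration.

\paragraph{Step 2. Solving the averaged system.}
We perturb $(y_1,u_1,\varrho)$ to obtain an exact solution of
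\begin{equation}\label{eq:avg}
\partial_1y=\langle P\rangle,\qquad
\bar R:=\vartheta[\partial_1w]-\partial_2\langle M\rangle-\langle S\rangle[\partial_2w]=0 .
\end{equation}
Let $R_0(x)$ be the value of $\bar R$ after Step~1. It need not be small. We remove it by two small oscillations in quadrature, in the way that oscillating controls generate Lie brackets~\cite{Liu}.

For small $z\in\R$, let $w(x,z)$ consist of the vector $v_1+zu_1$ and the normalised projection of $u_1$ on its orthogonal plane. At $z=0$, $\partial_zw$ is the variation $X$ of Lemma~\ref{lem:indep}. Let $m^0(x)\in\R^5$ be the $\varrho$-average of $(P,M,S[\partial_zw])$ at $z=0$.

By Lemmas~\ref{lem:indep} and~\ref{lem:moments}~i), for $(z,m)$ near $(0,m^0(x))$ we can add a correction to $\varrho$ so that these five functions, evaluated at $w(x,z)$, have average $m$. The new probability density is positive, smooth in all variables and affine in $m$. It equals $\varrho$ at $(0,m^0)$.

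Extend $u_1$ smoothly to $\R^2$ and choose
\[
z(x_2)=\frac{\cos L'x_2}{\sqrt{L'}},\qquad
\bar y=y_1+\int_0^{x_2}z(s)\,u_1(x_1,s)\,ds,\qquad\bar w(x)=w(x,z(x_2)).
\]
The first component of $\bar w$ is $\partial_2\bar y$. Prescribe $(m_1,m_2,m_3)=\partial_1\bar y$, which gives the first equation in~\eqref{eq:avg}, and
\[
m_4=m_4^0-z\,m_5^0+R_0\frac{\sin2L'x_2}{2L'}+c(x),\qquad
m_5=m_5^0-2R_0\frac{\sin L'x_2}{\sqrt{L'}},
\]
with $c$ to be found. Thus $m-m^0=O(L'^{-1/2}+|c|)$.

The total derivative of $\bar w$ in $x_2$ is $\partial_2w+z'\partial_zw$. Consequently
\[
\bar R=R_0-\partial_2(m_4-m_4^0)-z'm_5+a_0c+O(L'^{-1/2}),
\]
where $a_0(x)$ is bounded uniformly in $L'$, and neither $a_0$ nor the remainder depends on $c$. On the other hand,
\begin{align*}
\partial_2(m_4-m_4^0)&=-z'm_5^0+R_0\cos2L'x_2+\partial_2c+O(L'^{-1/2}),\\
z'm_5&=z'm_5^0+R_0(1-\cos2L'x_2).
\end{align*}
So $\bar R=0$ reduces to the linear ordinary differential equation $\partial_2c=a_0c+O(L'^{-1/2})$. After cutting off its coefficients away from $\overline\omega$, we obtain a smooth solution $c=O(L'^{-1/2})$. For large $L'$ the resulting density is positive and~\eqref{eq:avg} holds. Note that $\bar y\to y_1$ in $C^1$ as $L'\to\infty$.

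\paragraph{Step 3. Correctors of all orders.}
Reparametrise $\Psi(x,\cdot)$ by the density of Step~2, as in Lemma~\ref{lem:moments}~iii). We get a smooth profile $\psi_0(x,t)$, $t\in\T$, whose averages in $t$ are those in~\eqref{eq:avg}.

Write $\bar w=(\partial_2\bar y,\bar u)$. We look for $y,\chi,\psi$ as polynomials in $\e=1/N$, with smooth coefficients depending on $(x,t)$, to be evaluated at $t=Nx_1$. Their constant terms are $\bar y$, $0$ and $\psi_0$. The vector $u$ is obtained by projecting $\bar u$ on the plane orthogonal to $v=\partial_2y$, normalising, and applying $e^{\chi J}$. At fixed $x$, in the coordinates $(v,\chi)$, we have $\vartheta=d\chi$ at the point $\bar w(x)$.

Replace $\partial_1$ by $\partial_1+\e^{-1}\partial_t$. The residuals~\eqref{eq:system} become smooth functions of $(x,t,\e)$, also at $\e=0$. We claim that they can be made $O(\e^i)$ for every $i$.

First add $\e(Y,\Xi)$ to $(y,\chi)$. At $\e=0$ this adds $(Y_t,\Xi_t)$ to $(R_1,R_2)$. By~\eqref{eq:avg} the previous residuals have mean zero in $t$. They can therefore be cancelled with periodic $Y$ and $\Xi$.

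Suppose next that $(R_1,R_2)=\e^i(f_1,f_2)+O(\e^{i+1})$ with $i\ge1$. Add $\e^{i+1}(Y,\Xi)$ to $(y,\chi)$, and add $\e^i\varphi$ to $\psi$. The coefficients of $\e^i$ become
\[
f_1+Y_t-P_\psi\varphi,\qquad
f_2+\Xi_t-\partial_2(M_\psi\varphi)-S_\psi[\partial_2\bar w]\,\varphi ,
\]
with $P_\psi,M_\psi,S_\psi$ evaluated at $(\bar w,\psi_0)$. They can be cancelled provided that
\begin{equation}\label{eq:solv}
\int_\T P_\psi\varphi\,dt=\int_\T f_1\,dt,\qquad
\partial_2\int_\T M_\psi\varphi\,dt+\int_\T S_\psi[\partial_2\bar w]\,\varphi\,dt=\int_\T f_2\,dt .
\end{equation}
By Lemma~\ref{lem:indep}, the four components of $(P_\psi,M_\psi)$ are independent functions of $t$. Inverting their Gram matrix, choose $\varphi$ in their span so that the first condition holds and $\int_\T M_\psi\varphi\,dt=c(x)$. The second condition is then a linear ordinary differential equation for $c$ in $x_2$, which we solve. This proves the claim.

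\paragraph{Step 4. Removing the membrane strain.}
Stop at $i=k+1$. Let $\hat y_N$ be the resulting map and $\hat F_N=F(w,\psi)$. Both are smooth functions of $(x,t,\e)$ evaluated at $(x,Nx_1,1/N)$. A derivative in $x_1$ thus costs a factor $N$, and a derivative in $x_2$ costs nothing. By~\eqref{eq:rR},
\[
\nabla\hat y_N=(P\,|\,v)+O(N^{-k-1}),\qquad r[\hat F_N]=O(N^{-k-1}).
\]
The metric $g$ of $\hat y_N$ satisfies $g_{22}>1$ and $\det(g-I)=O(\e^{k+1})$. Let $\phi$ be the diffeomorphism of Lemma~\ref{lem:eikonal}, and put $y_N=\hat y_N\circ\phi^{-1}$. One singular value of $\nabla y_N$ is exactly $1$. The derivatives of order $j\ge0$ of $\nabla y_N\circ\phi-(P\,|\,v)$ are $O(N^{j-k-1})$.

For $0<\psi<\pi$ the map $(w,\psi)\mapsto(P\,|\,v)$ is an embedding: $P\cdot\hat v$ determines $\psi$, and the non-zero component of $P$ orthogonal to $v$ determines $u$. Its image has dimension five. It is therefore open in the hypersurface of $3\times2$ matrices with a simple singular value equal to $1$. Hence $\nabla y_N$ is completed, through~\eqref{eq:chart}, to a tilted state $F_N$. The derivatives of order $j$ of $F_N\circ\phi-\hat F_N$ are again $O(N^{j-k-1})$. This gives $|\nabla^jF_N|\le CN^j$ and $r[F_N]=O(N^{-k})$.

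Finally, $|y_N-y_0|+|\partial_2y_N-\partial_2y_0|$ is as small as we please if $L,L',N$ are successively large. By~\eqref{eq:arc}, also $\partial_1y_N\cdot\hat v^\perp\ge\frac12$ if $\theta_1$ and $\theta_2$ were chosen small, where $\hat v^\perp$ is the field of Step~1. The last assertion of the theorem follows from Lemma~\ref{lem:inj}.
\end{proof}

We now extend these states to the three-dimensional sheet.

\begin{lemma}[Upper bound]\label{lem:thick}
Let $F_N$ be as in Theorem~\ref{thm:soft}. If $hN$ is small, there is a smooth $y_{h,N}=y_N+O(h)$ with
\begin{equation}\label{eq:upper}
E_h(y_{h,N})\le C\big(h^2N^{-2k}+\delta_h^2N^2+h^4N^4\big).
\end{equation}
If the maps $y_N$ are uniformly bi-Lipschitz, then $y_{h,N}$ is injective.
\end{lemma}

\begin{proof}
We drop the index $N$ from the state. As $Z$ ranges over $T_Q$, the matrix $F^TZF$ ranges over all $\sym(n_0\otimes\zeta)$ with $\zeta\perp n_0$. Since $F$ is tilted, the in-plane part of $n_0$ is non-zero and that of $\zeta$ is arbitrary. So $Z\mapsto\nabla y^TZ\nabla y$ is a bijection onto the symmetric $2\times2$ matrices with vanishing $\tau\tau$ entry. By~\eqref{eq:lin} there are unique $Z\in T_Q$ and $d\in\R^3$ with
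\[
D\Sigma[(\nabla b\,|\,d),Z]=r[F]\,(\tau\otimes\tau-e_3\otimes e_3).
\]
They are linear in $\nabla F$, with coefficients that are smooth in $F$. Set
\[
\tilde y=y+hx_3b+\tfrac12h^2x_3^2\,d,\qquad Q_h=\Pi(Q+hx_3Z).
\]
We have $\nabla_h\tilde y=F+hx_3(\nabla b\,|\,d)+\frac12h^2x_3^2(\nabla d\,|\,0)$ and $\tr\big(F^{-1}(\nabla b\,|\,d)\big)=0$. Therefore $j-1=O(h^2N^2)$ and $\nabla j=O(h^2N^3)$.

Let $y_{h,N}$ be the correction~\eqref{eq:vol} of $\tilde y$. It changes $\nabla_h\tilde y$ by $O(h^2N^2)$. Hence
\[
|\Sigma(\nabla_hy_{h,N},Q_h)|\le C\big(h\,|r[F]|+h^2N^2\big),\qquad|\nabla_hQ_h|\le CN ,
\]
and~\eqref{eq:upper} follows from~\eqref{eq:W}.

In the bi-Lipschitz case, two points of the original sheet with the same image are at distance $O(h)$. Our formulae are defined on a neighbourhood of $\overline\omega$, and so on the segment joining the two points. Along this segment the deformation gradient is within $O(hN)$ of one matrix of $\K$. The points therefore coincide.
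\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Result~\ref{res:1}]
Compactness is Lemma~\ref{lem:compact}~i), and the case $\gamma>0$ is Theorem~\ref{thm:stiff}. For $\gamma=0$ the lower bound is again Lemma~\ref{lem:compact}~i). Take $k=1$ and fix $N$ in~\eqref{eq:upper}. The $\Gamma$-upper limit of $h^{-2}E_h$ at $y_N$ is then at most $CN^{-2}$. For large $N$ this is at most $\eta$, and $\|y_N-y\|_\infty\le\eta$. The $\Gamma$-upper limit is lower semicontinuous, so it vanishes at $y$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:2}]
i) For $k\ge2$ take $\eta=1/k$ and $N=h^{-1/k}$. Then $hN\to0$. For small $h$, \eqref{eq:upper} gives
\[
E_h(y_{h,N})\le C_kh^{-4/k}(\delta_h^2+h^4)\le h^{-5/k}(\delta_h^2+h^4).
\]
Let $k=k(h)$ tend to infinity sufficiently slowly.

ii) Suppose that $E_h(y_h)=o(\delta_h^2)$ along a subsequence. Then $\Lambda_h\to0$ by~\eqref{eq:apriori}. By Lemma~\ref{lem:compact}~iii), $y$ is the mid-surface of a constant state.

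iii) For $q<2p$ the claim follows from i) and Lemma~\ref{lem:compact}~i). For $q\ge2p$ consider the soft map $y=(\lambda\cos x_1,\lambda\sin x_1,x_2)$. A sequence $y_h\to y$ with $E_h(y_h)=o(h^q)$ would have $f_h\to0$ in $L^2$. Lemma~\ref{lem:compact}~ii) would give $|V^{-1}\partial_1y|\le1$ with a constant director $n$. As $|\partial_1y|=\lambda$, this forces $\partial_1y$ to be parallel to $n$ everywhere, which is false.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:3}]
Apply Lemma~\ref{lem:moments}, in the tangent plane, to the curve $P_0(x,\psi_*(s))$ of Step~1. We obtain a periodic profile $\psi(x,t)$ with $\int_\T P_0(x,\psi)\,dt=\partial_1y_0$. Hence there is a periodic $\Theta(x,t)\in\R^2$ with $\nabla y_0\,(e_1+\Theta_t)=P_0(x,\psi)$.

Let $\hat\Phi_N(x)=x+N^{-1}\Theta(x,Nx_1)$. Then $\nabla(y_0\circ\hat\Phi_N)=(P_0\,|\,v)+O(1/N)$. Apply Lemma~\ref{lem:eikonal} with $k=1$, and set $\Phi_N=\hat\Phi_N\circ\phi^{-1}$. As in Step~4, $y_0\circ\Phi_N$ is the mid-surface of a smooth tilted state. Moreover $\partial_2\Phi_N\to e_2$ uniformly, and $\partial_1\Phi_N\cdot e_1$ is bounded below by a positive constant. So $\Phi_N$ is an embedding, by Lemma~\ref{lem:inj} applied to the identity map on a slightly larger domain.
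\end{proof}

\section{Discussion}\label{sec:discussion}

In a thin ideal NLCE the director does two things. Its variation in the plane removes the membrane strain of any soft shape. Its variation across the thickness, combined with a suitable corrugation, removes the bending strain. What resists a change of shape is the Frank energy. With $\delta$ between $10$ and $100$\,nm, as estimated in~\cite{CLB}, a sheet $1$\,cm wide and $10\,\mu$m thick has $5/3\le p\le2$. This lies in the range where Result~\ref{res:2} gives the exact exponent.

Some questions remain. We have not removed the factor $h^{-o(1)}$, and we have not identified the limit at the critical scale $q=2p$ when $p\ne1$. For $\delta\ll h^2$, microstructure finer than the thickness becomes affordable, and we do not claim that the bound $h^{4-o(1)}$ is optimal. The sheet has free edges and no memory of a preferred director. As in~\cite{FJM}, the functional does not impose global injectivity; we have ensured it for the sequences of Result~\ref{res:2}~i) when the target is a smooth embedding.

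\section{Appendix}

The first lemma is a form of the fundamental lemma of Gromov's convex integration~\cite{Gro}.

\begin{lemma}[Prescribed averages]\label{lem:moments}
Let $\Phi(x,s)$, $s\in\T$, be a smooth family of closed curves in $\R^d$, none of which lies in an affine hyperplane. The parameter $x$ may range over any open set of a Euclidean space.
\begin{enumerate}
\item[i)] There are smooth $\varrho_j(x,s)$ with $\int\varrho_j\,ds=0$ and $\int\varrho_j\Phi_i\,ds=\delta_{ij}$.
\item[ii)] If $m(x)$ is smooth and interior to the convex hull of $\Phi(x,\cdot)$, there is a smooth $\varrho>0$ with $\int\varrho\,ds=1$ and $\int\varrho\,\Phi\,ds=m$.
\item[iii)] For every smooth probability density $\varrho>0$, the relation $t=\int_0^s\varrho$ defines a smooth family of diffeomorphisms $s(x,\cdot)$ of $\T$. It turns $\varrho$-averages into averages in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
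For i), invert the Gram matrix of $1,\Phi_1,\dots,\Phi_d$. For ii), fix $x$. The barycentres of smooth positive probability densities form a convex set that is dense in the convex hull. This set therefore contains the interior of the hull. A density that works at $x$ can be corrected by i) to work near $x$. A partition of unity glues these local choices. Part iii) is a change of variables.
\end{proof}

\begin{lemma}[Exact correction of the metric]\label{lem:eikonal}
Let $g(x,t,\e)$ be a smooth field of symmetric $2\times2$ matrices, for $x$ near $\overline\omega$, $t\in\T$ and small $\e$. Suppose that $g_{22}>1$ and $\det(g-I)=O(\e^k)$, with $k\ge1$. For large $N$ there is a diffeomorphism $\phi(x)=x+\zeta(x)e_1$ of $\R^2$ such that
\[
\det\big(g(x,Nx_1,1/N)-\nabla\phi^T\nabla\phi\big)=0\quad\text{near }\overline\omega ,
\]
with $|\zeta|\le CN^{-k}$ and $|\nabla^j\zeta|\le C_jN^{j-1-k}$ for $j\ge1$.
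\end{lemma}

\begin{proof}
With $\zeta_i=\partial_i\zeta$, the equation is
\[
\big(g_{11}-(1+\zeta_1)^2\big)\big(g_{22}-1-\zeta_2^2\big)-\big(g_{12}-(1+\zeta_1)\zeta_2\big)^2=0 .
\]
Its derivative in $\zeta_1$ at $\nabla\zeta=0$ is $-2(g_{22}-1)\ne0$. For small $\nabla\zeta$ it is therefore equivalent to $\zeta_1=H(x,t,\e,\zeta_2)$, with $H$ smooth and $H(x,t,\e,0)=O(\e^k)$. Cut off $H$ in $x$ and in its last argument. Put $\e=1/N$ and $\zeta=\e^k\tilde\zeta$. We must solve
\[
\partial_1\tilde\zeta=\tilde H(x,\partial_2\tilde\zeta),\qquad\tilde H(x,\xi)=\e^{-k}H(x,Nx_1,\e,\e^k\xi).
\]
Uniformly in $N$, we have $\partial_2^j\tilde H=O(1+|\xi|)$, $\partial_2^j\partial_\xi\tilde H=O(1)$, and $\partial_2^j\partial_\xi^i\tilde H=O(\e^k)$ for $i\ge2$.

Regard $x_1$ as time and start with $\tilde\zeta=0$ to the left of the support. The characteristics solve $\dot x_2=-\partial_\xi\tilde H$ and $\dot\xi=\partial_2\tilde H$. By Gronwall's lemma, $\xi$ is uniformly bounded, and so are all derivatives of $(x_2,\xi)$ with respect to the initial position. The first such derivative $D$ of $x_2$ starts at $1$ and satisfies $\dot D=-(\partial_2\partial_\xi\tilde H)D+O(\e^k)$. For large $N$ it stays above a positive constant.

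The characteristics therefore do not cross. They define a smooth solution for which each $\partial_2^j\tilde\zeta$ is uniformly bounded. The remaining bounds follow by differentiating the equation. Since $\nabla\zeta$ is small, $\phi$ is a diffeomorphism.
\end{proof}

The area constraint in $\Y$ is not convex, so mollification may violate it on a small set. We repair this by enlarging that set. Small planar sets are stretched by a different method in~\cite{FK}; here we need a map that contracts no direction.

\begin{lemma}[Density]\label{lem:density}
Every $y\in\Y$ is a uniform limit of strict subsolutions. They can be chosen to be embeddings if $y$ is a smooth embedding of $\overline\omega$.
\end{lemma}

\begin{proof}
Write $\mathcal A(y)=|\partial_1y\times\partial_2y|$. We first approximate $y$ by smooth maps with $|\nabla y|_{\rm op}<\lambda$ and $\mathcal A(y)<\lambda$ near $\overline\omega$. For a smooth embedding, multiplication by a factor slightly less than $1$ suffices.

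In general, we also compose $y$ with a diffeomorphism, $C^1$-close to the identity, that maps $\overline\omega$ into $\omega$. We may then assume that both quantities are at most $\lambda'<\lambda$ near $\overline{\omega'}$, where $\omega'\Supset\omega$. A mollification $\tilde y$ has $|\nabla\tilde y|_{\rm op}<\lambda$, hence $\mathcal A(\tilde y)<\lambda^2$. As the mollification scale tends to zero, $\nabla\tilde y\to\nabla y$ a.e. So the compact set $\mathcal B=\{x\in\overline{\omega'}:\mathcal A(\tilde y)\ge\lambda\}$ has arbitrarily small measure.

On a fixed disc containing $\overline{\omega'}$ in its interior, choose a smooth $f>0$ with $f\ge\lambda$ on $\mathcal B$ and with small integral. Let $\varphi$ be given by (C). By convexity, $\nabla\varphi$ is uniformly small on $\omega'$. The map $\Phi(x)=x+\nabla\varphi(x)$ is a diffeomorphism onto its image, and $\Phi(\omega')\supset\overline\omega$. It satisfies $\nabla\Phi\ge I$ and $\det\nabla\Phi\ge1+f$. Thus $\tilde y\circ\Phi^{-1}$ is smooth, is close to $y$, and satisfies both strict inequalities.

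Let $g$ be the metric of such a smooth map, and let $\hat g$ be obtained by replacing each eigenvalue of $g$ by its maximum with $1$. Then $\hat g$ is continuous, $\hat g\ge g$, $\hat g\ge I$, and $\det\hat g<\lambda^2$. Choose a smooth metric $g'>\hat g$ with $\det g'<\lambda^2$. Apply (B) with $g'$ and mollify the resulting $C^1$ immersion, or embedding.
\end{proof}

\begin{lemma}[Injectivity]\label{lem:inj}
Let $y_0$ be a smooth embedding of a fixed neighbourhood of $\overline\omega$. Let $\nu$ be a continuous unit field orthogonal to $\partial_2y_0$, and let $c>0$. There is $\eta>0$ such that all $C^1$ maps satisfying
\[
|y-y_0|+|\partial_2y-\partial_2y_0|\le\eta,\qquad|\partial_1y|\le1/c,\qquad\partial_1y\cdot\nu\ge c
\]
on this neighbourhood are bi-Lipschitz on $\overline\omega$, with a common constant.
\end{lemma}

\begin{proof}
For nearby points $x,\tilde x$ we have $y(x)-y(\tilde x)=A(x-\tilde x)$, where $A$ is the mean of $\nabla y$ on the segment between them. The first column of $A$ is bounded and has component at least $c/2$ along $\nu(x)$. The second is close to $\partial_2y_0(x)$, which is non-zero and orthogonal to $\nu(x)$. So the least singular value of $A$ is bounded below, once $\eta$ and $|x-\tilde x|$ are less than a fixed constant. For all other pairs of points, use $|y-y_0|\le\eta$ and the injectivity of $y_0$.
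\end{proof}

\end{document}
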